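# The power structure on the Grothendieck ring of varieties is a λ-structure away from one prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetric powers define Adams operations $\psi^n$ on the Grothendieck ring of varieties. They are additive but not multiplicative, so the power structure is not that of a λ-ring. We show that, once $\mathbb L$ and all $\mathbb L^i-1$ are inverted, this failure occurs one prime at a time. For every field-valued motivic measure sending $\mathbb L$ neither to $0$ nor to a root of unity, there is a prime $p$ such that all $\psi^n$ with $p\nmid n$ become multiplicative. For coprime $m$ and $n$, the defects of multiplicativity of $\psi^m$ and $\psi^n$ have product zero. As an application, for every such measure with values in characteristic zero, the zeta function of a product of curves is a rational function times a series in $t^p$.

---

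Let $k$ be a field of characteristic zero, $K=K_0(\mathrm{Var}_k)$ the Grothendieck ring of quasi-projective varieties, and $\mathbb L$ the class of the affine line. Put
$$\mathcal R=K[\mathbb L^{-1},(\mathbb L^i-1)^{-1}:i\ge1].$$
This is the Grothendieck ring of stacks with affine stabilizers [E]. The power structure of Gusein-Zade, Luengo and Melle-Hernández [GLM] is determined by Kapranov's zeta function $\zeta_X(t)=\sum_n[\mathrm{Sym}^nX]\,t^n$, which satisfies
$$\zeta_{x+y}(t)=\zeta_x(t)\zeta_y(t),\qquad \zeta_{\mathbb Lx}(t)=\zeta_x(\mathbb Lt).$$
(The proofs in [GLM] and [G] work over any field of characteristic zero.) Define $\psi^n$ by $t\zeta_x'(t)/\zeta_x(t)=\sum_{n\ge1}\psi^n(x)t^n$. These operations are additive and $\psi^n(\mathbb Lx)=\mathbb L^n\psi^n(x)$, so they extend to $\mathcal R$.

It was remarked in [GLM] that the power structure resembles a λ-ring structure but differs from one. In a λ-ring all $\psi^n$ are ring homomorphisms, and then the zeta function of a product of curves is rational. Larsen and Lunts [LL1] showed that it can be irrational, using a measure which kills $\mathbb L$. The aim of this paper is to find out how much of the λ-structure is forced when $\mathbb L$ takes a general value.

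The model is the representation ring of a finite group over a field of characteristic $p$, where $\psi^n$ is multiplicative for $p\nmid n$ [Be]. An abstract motivic measure comes with no coefficient field. We shall see that it nevertheless singles out a characteristic.

Let $B(G)$ be the Burnside ring of a finite group $G$. The *mark* of $r=[S]-[T]\in B(G)$ at a subgroup $H$ is $m_H(r)=|S^H|-|T^H|$. The marks embed $B(G)$ with finite index in the product of copies of $\mathbb Z$ indexed by the conjugacy classes of subgroups. A variety $U$ with a $G$-action, not necessarily free, gives an additive map
$$\rho_U:B(G)\to K,\qquad [S]\mapsto[U\times^GS]=[(U\times S)/G].$$
A group is *cyclic modulo $p$* if it has a normal $p$-subgroup with cyclic quotient. This property passes to subgroups and quotients.

**Definition.** An element $r\in B(G)$ is a *Brauer relation* if its marks vanish at all cyclic subgroups. It *holds at* a prime $p$ if its marks vanish at all subgroups which are cyclic modulo $p$. Let $J_p\subset K$ be the additive span of all $\rho_U(r)$, for all $G$ and $U$ and all $r$ which hold at $p$.

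A *generic measure* is a ring homomorphism $\mu$ from $K$ to a field $F$ such that $\mu(\mathbb L)$ is neither $0$ nor a root of unity. Equivalently, $\mu$ factors through $\mathcal R$. It is *of type $p$* if $\mu(J_p)=0$.

**Remark.** The group $J_p$ is an ideal, since $[X]\rho_U(r)=\rho_{X\times U}(r)$. A Brauer relation holds at all primes not dividing $|G|$. By Conlon's theorem ([C]; see also [Bo, §3.5]), $[S]-[T]$ holds at $p$ if and only if the $G$-modules $\mathbb F_p[S]$ and $\mathbb F_p[T]$ are isomorphic. The basic example, for $G=(\mathbb Z/p)^2$, is
$$\theta_p=[G/1]+p\,[G/G]-\sum_{|H|=p}[G/H].$$
Its only nonzero mark is $m_G(\theta_p)=p$. Thus it holds at every prime except $p$.

**Theorem 1.** *Every generic measure $\mu$ is of type $p$ for some prime $p$. For such a $p$ and every $n$ prime to $p$, the map $\mu\psi^n$ is a ring homomorphism, it is again a generic measure of type $p$, and*
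$$\mu\psi^n\psi^m=\mu\psi^{nm}\quad\text{for all }m\ge1.$$
*If $F$ has characteristic zero, then either $p$ is unique or $\mu$ is of type $p$ for every $p$.*

**Proof.** There are three steps. First we express the defects of the Adams operations by Brauer relations and find primes at which these hold. Next we show that a relation coming from an isomorphism of integral permutation modules vanishes in $\mathcal R$. Finally we produce such isomorphisms by multiplying relations.

**Statement 1.** *One has $\zeta_x(t)\equiv1 \bmod J_p$ for $x\in J_p$. Hence the power structure and all $\psi^n$ descend to $K/J_p$. On this quotient, for $p\nmid n$, the operation $\psi^n$ is a ring endomorphism and $\psi^n\psi^m=\psi^{nm}$ for all $m$.*

**Proof.** Write $\Sigma_n$ for the symmetric group. An isomorphism $\mathbb F_p[S]\cong\mathbb F_p[T]$ of $G$-modules gives an isomorphism $\mathbb F_p[S^n]\cong\mathbb F_p[T^n]$ of $G\wr\Sigma_n$-modules. Since
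$$\mathrm{Sym}^n(U\times^GS)=U^n\times^{G\wr\Sigma_n}S^n,$$
the varieties $U\times^GS$ and $U\times^GT$ have the same zeta function modulo $J_p$. This proves the first assertion.

Expanding $t\zeta'/\zeta$ gives $\psi^n[X]=\rho_{X^n}(\pi_n)$, where
$$\pi_n=\sum_{\substack{n_1+\dots+n_s=n\\ n_i\ge1}}(-1)^{s-1}n_1\,[\Sigma_n/(\Sigma_{n_1}\times\dots\times\Sigma_{n_s})].$$
The mark of $\pi_n$ at $H$ is the sum of $(-1)^{s-1}|B_1|$ over the ordered partitions of $\{1,\dots,n\}$ into nonempty $H$-stable blocks $B_1,\dots,B_s$.Fix $B_1$ and let $j$ be the number of orbits outside it. The signs then add up to $(-1)^j$, as one sees from $\sum_i(1-e^z)^i=e^{-z}$. Now write $|B_1|$ as the sum of the sizes of its orbits. For a given orbit $O$, the sum of $(-1)^j$ over all $B_1\supset O$ vanishes unless $O$ is the only orbit. Therefore
$$m_H(\pi_n)=\begin{cases}n&\text{if $H$ is transitive,}\\0&\text{otherwise.}\end{cases}\tag{1}$$

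We need a fact about a group $H$ with a normal $p$-subgroup $P$ and cyclic quotient $H/P$. Let $p\nmid n$. Any subgroup of index $n$ contains $P$. So there is at most one such subgroup, and it is normal. Moreover, any subgroup $H_0$ of index $nm$ is contained in a subgroup of index $n$, since the cyclic group $H/H_0P$ has order divisible by $n$.

Induction from a subgroup $G_0\subset G$ does not change the value of $\rho_U$. The mark of $\mathrm{Ind}\,r$ at $H$ is the sum of $m_{g^{-1}Hg}(r)$ over the $H$-fixed cosets $gG_0$. By additivity it suffices to check the two identities on classes of varieties.

*Multiplicativity.* Let $\Delta\subset\Sigma_n\times\Sigma_n$ be the diagonal. Then
$$\psi^n[X\times Y]-\psi^n[X]\,\psi^n[Y]=\rho_{X^n\times Y^n}(d_n),\qquad d_n=\mathrm{Ind}_\Delta^{\Sigma_n\times\Sigma_n}\pi_n-\pi_n\times\pi_n.\tag{2}$$
A subgroup $H\subset\Sigma_n\times\Sigma_n$ acts on two $n$-element sets $A_1,A_2$, and the cosets of $\Delta$ are the bijections between them. By (1), $m_H(d_n)=0$ unless both actions are transitive, and in that case
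$$m_H(d_n)=n\,|\mathrm{Iso}_H(A_1,A_2)|-n^2 .$$
If $H$ is cyclic modulo $p$ and $p\nmid n$, both sets are isomorphic to $H/M$ for the unique normal subgroup $M$ of index $n$. There are then exactly $n$ isomorphisms. Thus $d_n$ holds at every prime not dividing $n$.

*Composition.* Write $\pi_m=[S]-[T]$. Then $\psi^n\psi^m[X]=\rho_{X^{mn}}(c)$, where
$$c=\mathrm{Ind}_{\Sigma_m\wr\Sigma_n}^{\Sigma_{mn}}\big(([S^n]-[T^n])\,\pi_n\big).$$
If a subgroup $H\subset\Sigma_m\wr\Sigma_n$ is transitive on the $n$ blocks, then $(S^n)^H\cong S^{H_1}$, where $H_1\subset\Sigma_m$ is the group induced on one block by its stabilizer. So, by (1), $m_H(c)=0$ unless $H$ is transitive on the $mn$ letters.

For transitive $H$ the mark is $mn$ times the number of invariant partitions into $n$ blocks of size $m$. These partitions correspond to the subgroups of index $n$ containing the stabilizer of a given letter. If $H$ is cyclic modulo $p$ and $p\nmid n$, there is exactly one. Hence $c-\pi_{mn}$ holds at $p$. $\square$

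The next step compares two twisted tori, following an idea of Ganz (see [BL, §2]). We use the Adams operations to separate the powers of $\mathbb L$ in the resulting identity.

**Statement 2.** *Let $\mathbb Z[S]\cong\mathbb Z[T]$ as $G$-modules. Then $\rho_U([S]-[T])$ is annihilated in $K$ by a product of factors $\mathbb L$ and $\mathbb L^i-1$ which does not depend on $U$.*

**Proof.** Put $n=|S|=|T|$, which we may assume positive, and $N=|G|$.

First let $U$ be a $G$-torsor over $\operatorname{Spec}k$, and let $\mathcal A=\rho_U(B(G))$. In this case $\rho_U$ is a ring homomorphism commuting with symmetric powers. For a $G$-set $\Omega$, the mark of $\zeta_\Omega(t)$ at $H$ is $\prod_O(1-t^{|O|})^{-1}$, the product being over the $H$-orbits in $\Omega$. Hence
$$m_H(\psi^m[\Omega])=\sum_{|O|\ \text{divides}\ m}|O|.\tag{3}$$
In particular $\psi^m$ is the identity on $\mathcal A$ whenever $\gcd(m,N)=1$.

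For a subgroup $H\subset G$ and an $H$-set $\Omega$, the variety $U\times^H\mathbb A^\Omega$ is a vector bundle over $U/H$. Stratify it by the set $\Omega'$ of nonzero coordinates. The strata are the varieties $U\times^{H'}\mathbb G_m^{\Omega'}$, one for each orbit of subsets $\Omega'\subset\Omega$, with $H'$ the stabilizer of $\Omega'$. Induction on $|\Omega|$ shows that $[U\times^H\mathbb G_m^\Omega]$ is a polynomial in $\mathbb L$ with coefficients in $\mathcal A$, of the form
$$[U/H]\,\mathbb L^{|\Omega|}-[U\times^H\Omega]\,\mathbb L^{|\Omega|-1}+\cdots .$$

The hypothesis gives a $G$-equivariant isomorphism $\mathbb G_m^S\cong\mathbb G_m^T$. Therefore
$$\sum_{i=0}^{n-1}c_i\,\mathbb L^i=0,\qquad c_i\in\mathcal A,\qquad c_{n-1}=\rho_U([S]-[T]).$$
Applying $\psi^{1+jN}$, we get $\sum_ic_i\mathbb L^i(\mathbb L^{iN})^j=0$ for every $j\ge0$. It follows that $\sum_ic_i\mathbb L^i\,Q(\mathbb L^{iN})=0$ for every polynomial $Q(z)$ over $\mathbb Z[\mathbb L]$. The choice $Q(z)=\prod_{i=0}^{n-2}(z-\mathbb L^{iN})$ gives
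$$\mathbb L^{n-1}\prod_{i=0}^{n-2}\big(\mathbb L^{(n-1)N}-\mathbb L^{iN}\big)\cdot\rho_U([S]-[T])=0.\tag{4}$$

Next let $G$ act freely on an arbitrary $U$. By the above, (4) holds over the residue field of each generic point of $U/G$. There it follows from finitely many isomorphisms and scissor relations, and these extend over an open neighbourhood of the point. Regarding the resulting varieties as $k$-varieties and using noetherian induction on $U/G$, we obtain (4) for $U$.

In general, let $U_H$ be the locus of points with stabilizer exactly $H$. The group $W=N_G(H)/H$ acts freely on it, and
$$[U\times^GS]=\sum_{(H)}[U_H\times^{W}(H\backslash S)],$$
the sum being over conjugacy classes of subgroups. Taking $H$-coinvariants gives $\mathbb Z[H\backslash S]\cong\mathbb Z[H\backslash T]$ as $W$-modules. So the free case applies to each term. $\square$

**Statement 3.** *Let $r\in B(G)$ and $r'\in B(G')$ be Brauer relations such that at every prime at least one of them holds. Then $\rho_U(r)\rho_{U'}(r')=0$ in $\mathcal R$ for all $U$ and $U'$.*

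**Proof.** Write $r=[S]-[T]$ and $r'=[S']-[T']$. Over any coefficient ring, an equivariant map between the permutation modules of $S$ and $T$ is a function on the set of $G$-orbits in $S\times T$. By Conlon's theorem and the Chinese remainder theorem, there is therefore an equivariant $f:\mathbb Z[S]\to\mathbb Z[T]$ whose determinant is nonzero and prime to any given finite set of primes at which $r$ holds.

Choose $f$ so that $a=\det f$ is nonzero and prime to the finitely many primes at which $r'$ fails. Then $r'$ holds at all prime divisors of $a$. So we can choose an equivariant $g:\mathbb Z[S']\to\mathbb Z[T']$ with $b=\det g$ nonzero and prime to $a$.

Let $f^*=af^{-1}$ and $g^*=bg^{-1}$, which are integral, and let $ua+vb=1$. We use Ganz's matrices [BL, Lemma 2.1], in which each map acts on its own tensor factor:
$$\begin{pmatrix}g&uf^*\\ f&-vg^*\end{pmatrix},\qquad\begin{pmatrix}vg^*&uf^*\\ f&-g\end{pmatrix}.$$
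They are mutually inverse $G\times G'$-equivariant maps between $\mathbb Z[S\times S']\oplus\mathbb Z[T\times T']$ and $\mathbb Z[S\times T']\oplus\mathbb Z[T\times S']$. Statement 2 now applies to $\rho_{U\times U'}(r\times r')=\rho_U(r)\rho_{U'}(r')$. $\square$

We return to the theorem. Suppose that $\mu$ is of no type. For every prime $\ell$ choose a $G_\ell$-variety $U_\ell$ and $r_\ell\in B(G_\ell)$ holding at $\ell$, with $\mu\rho_{U_\ell}(r_\ell)\neq0$.

Let $r'$ be the external product of the $r_\ell$ over the primes dividing $2|G_2|$. The mark of an external product is the product of the marks at the projections, so $r'$ holds at each of these primes. The relation $r_2$ holds at all the others. By Statement 3 a product of nonzero elements of the field $F$ is zero, a contradiction.

So $\mu$ is of some type $p$. The assertions on $\mu\psi^n$ follow from Statement 1 and the equality $\mu\psi^n(\mathbb L)=\mu(\mathbb L)^n$.

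It remains to prove uniqueness. Suppose that $H$ is cyclic modulo two distinct primes, with corresponding normal subgroups $P$ and $Q$. Then $H$ embeds in $H/P\times H/Q$, and each of its Sylow subgroups embeds in one of the two factors. So $H$ is cyclic.

Assign to each noncyclic subgroup of $G$ the unique prime modulo which it is cyclic, or the prime $2$ if there is none. Splitting the marks accordingly, we can write a positive multiple of any Brauer relation $r$ as a finite sum
$$e\,r=\sum_\ell r_{(\ell)},\qquad\text{where $r_{(\ell)}$ holds at every prime other than $\ell$.}\tag{5}$$
Thus $e\,\rho_U(r)\in J_p+J_q$ for any $p\ne q$. If $F$ has characteristic zero, a measure of two different types therefore kills $\rho_U(r)$ for every Brauer relation $r$, and so is of every type. $\square$

The same argument gives identities in the ring itself. Put
$$D_n(x,y)=\psi^n(xy)-\psi^n(x)\psi^n(y).$$

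**Theorem 2.** *If $m$ and $n$ are coprime, then*
$$D_m(x,y)\cdot D_n(z,w)=0\qquad\text{for all }x,y,z,w\in\mathcal R .$$
*The kernel of the homomorphism $\mathcal R\to\prod_p\mathcal R/J_p\mathcal R$ consists of nilpotent elements, and its square vanishes in $\mathcal R\otimes\mathbb Q$.*

**Proof.** The map $D_n$ is biadditive and $D_n(\mathbb Lx,y)=\mathbb L^nD_n(x,y)$, so we may take $x,y,z,w$ to be classes of varieties. At every prime at least one of the relations $d_m,d_n$ from (2) holds, and Statement 3 applies.

By Theorem 1 every prime ideal of $\mathcal R$ contains some $J_p$. Hence $\bigcap_pJ_p\mathcal R$ lies in the nilradical.

In (5), the class $\rho_U(r_{(\ell)})$ annihilates $J_\ell\mathcal R$, by Statement 3. So $e\,\rho_U(r)$ annihilates $\bigcap_pJ_p\mathcal R$. This intersection lies in the ideal generated by the classes $\rho_U(r)$ of Brauer relations, which gives the last assertion. $\square$

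The exceptional prime in Theorem 1 cannot be avoided.

**Theorem 3.** *Let $p$ be any prime.*

1. *For $k=\mathbb C$ there is a generic measure of type $p$ and of no other type.*
2. *For $k=\mathbb Q$ there is a generic measure $\mu$ for which $\mu\psi^p$ is not multiplicative.*

**Proof.** We use Bittner's theorem [Bi]: the group $K$ is generated by the classes of smooth projective varieties, subject to the relations $[\mathrm{Bl}_ZX]-[E]=[X]-[Z]$, where $E$ is the exceptional divisor of the blow-up along a smooth centre $Z$. Let $G=(\mathbb Z/p)^2$.

*Proof of 1.* For $X$ smooth and projective put
$$P_p(X)=\sum_i(-w)^i\dim H^i(X(\mathbb C),\mathbb F_p)\in\mathbb Q(w).$$
By the blow-up and Künneth formulas this defines a measure. It is generic, since $P_p(\mathbb L)=w^2$.

By the Godeaux–Serre construction [S], $G$ acts freely on a simply connected smooth projective surface $U$. Then $H^1(U/H,\mathbb F_p)=\mathrm{Hom}(H,\mathbb F_p)$. So the coefficient of $-w$ in $P_p(\rho_U\theta_p)$ is $2p-(p+1)\ne0$. Hence $P_p$ is not of type $q$ for any $q\neq p$. By Theorem 1 it is of type $p$.

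*Proof of 2.* Let $U$ be the spectrum of a Galois extension of $\mathbb Q$ with group $G$, and put $\vartheta=\rho_U(\theta_p)$. Let $H_1\ne H_2$ be subgroups of order $p$. Comparing marks by (3), we get
$$D_p([U/H_1],[U/H_2])=-p\,\vartheta,\qquad\vartheta^2=p\,\vartheta.$$

Let $\Gamma$ be the absolute Galois group of $\mathbb Q(\mu_p)$. It surjects onto $G$. For $X$ smooth and projective, let $\tau_i(X)$ be the Krull–Schmidt multiplicity of the trivial module as a direct summand of the $\Gamma$-module $H^i(X_{\overline{\mathbb Q}},\mathbb F_p)$. Tate twists are trivial on $\Gamma$, so by the blow-up formula $\beta=\sum_i\tau_iw^i$ defines an additive map on $K$ with $\beta(\mathbb Lx)=w^2\beta(x)$. It extends to a map $\mathcal R\otimes\mathbb Q\to\mathbb Q(w)$.

The modules $\mathbb F_p[G/H]$ are indecomposable, so $\beta(\vartheta)=p$. Thus $\vartheta/p$ is a nonzero idempotent of $\mathcal R\otimes\mathbb Q$. Any prime ideal not containing it gives the required measure. $\square$

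**Examples.** The Hodge–Deligne polynomial is of every type, since $H^*_c(U\times^GS,\mathbb Q)$ depends only on $U$ and the $G$-module $\mathbb Q[S]$.

The condition $\mu(\mathbb L)\neq0$ is necessary. By [LL1] there is a measure on complex varieties which kills $\mathbb L$ and sends a connected smooth projective variety to $1$ if it is simply connected and to $0$ otherwise. For the Godeaux–Serre surface with group $(\mathbb Z/q)^2$ it sends $\rho_U(\theta_q)$ to $1$, for every prime $q$. So it kills no $J_p$.

**Remarks.**

**1.** The closest earlier work is that of Ganz, which we know through the account of Becerra and Lupercio [BL]. Ganz showed that $\rho_U(\theta_p\times\theta_q)$, for $p\ne q$ and a free action, is killed by an explicit monic polynomial in $\mathbb L$, and deduced the existence of square-zero classes. Becerra and Lupercio used this relation to construct additive torsion in $K$. The comparison of tori in Statement 2 and the matrices in Statement 3 are Ganz's. The classes of such tori had been computed by Rökaeus [R]. The contribution of the present paper is the structure of generic measures and of the Adams operations given by Theorems 1 and 2.

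**2.** Formulas (1) and (3) are classical in the theory of Burnside rings. Statement 1 is the counterpart for varieties of Benson's theorem on Green rings [Be]. There the prime is given in advance, whereas in Theorem 1 it is produced by the measure.

**3.** Larsen and Lunts [LL2] used Galois representations modulo a prime to prove irrationality of a zeta function over $K_0(\mathrm{Var}_{\mathbb Q})[\mathbb L^{-1}]$. The map $\beta$ above is of the same kind. Theorem 1 shows that a generic measure can violate the multiplicativity of the $\psi^n$ only at the multiples of a single prime, however it is constructed.

**An application.** Kapranov [K] proved that the zeta function of a curve is rational for every field-valued measure, and asked whether this holds in higher dimensions. The counterexample of [LL1] is a product of two curves. For generic measures, much of the rationality is restored.

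Let $k=\mathbb C$, and let $\mathcal C\subset K$ be the subring generated by the symmetric powers of smooth projective curves. It contains $\mathbb L$ and all products of curves. It also contains all Jacobians, since $[\mathrm{Jac}\,C]=[\mathrm{Sym}^{2g}C]-\mathbb L[\mathrm{Sym}^{2g-1}C]$ for a curve of genus $g\geq1$.

**Statement 4.** *Let $\mu$ be a generic measure with values in an algebraically closed field $F$ of characteristic zero, and let $p$ be a prime given by Theorem 1. Suppose that $[X]\in\mathcal C+J_p$, or that $X$ is an abelian variety with an isogeny of degree prime to $p$ to a product of Jacobians. Then*
$$\mu\zeta_X(t)=R(t)\,\Phi(t^p)$$
*for a rational function $R$ and a power series $\Phi$. If $\mu$ is of every type, then $\mu\zeta_X(t)$ is rational.*

**Proof.** Call $n$ *admissible* if $\mu$ is of type $q$ for some prime $q\nmid n$. Consider the classes $x$ for which there are finitely many $\gamma_j\in F$ and $e_j\in\mathbb Z$ with
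$$\mu\psi^n(x)=\sum_je_j\gamma_j^{\,n}\quad\text{for all admissible }n.\tag{6}$$
By Theorem 1 and Statement 1 they form a subring containing $J_p$.

For a curve $C$, Kapranov's theorem gives
$$\mu\zeta_C(t)=\frac{\prod_j(1-\alpha_jt)}{(1-t)(1-\lambda t)},\qquad\lambda=\mu(\mathbb L).$$
For admissible $n$, apply the ring homomorphism $\mu\psi^n$ to the coefficients of $\zeta_C(t)$. The logarithmic derivative of the result has coefficients $\mu\psi^n\psi^m[C]=\mu\psi^{nm}[C]$. So the result is the same rational function with $\alpha_j,\lambda$ replaced by $\alpha_j^n,\lambda^n$. Thus every $[\mathrm{Sym}^iC]$ satisfies (6), and so does every element of $\mathcal C+J_p$.

For the second case it suffices to show that a measure $\nu$ of type $p$ with values in $F$, such as $\mu\psi^n$, is invariant under an isogeny $A\to A'=A/Z$ of prime degree $\ell\ne p$. Let $Z\times Z$ act on $A\times A$ by translations. The group $SL_2(\mathbb Z)$ acts on $A\times A$ and permutes the subgroups of order $\ell$ of $Z\times Z$ transitively. So the corresponding $\ell+1$ quotients are all isomorphic to $A\times A'$. With $a=\nu[A]$ and $a'=\nu[A']$, the relation $\theta_\ell$ gives
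$$(a-a')(a-\ell a')=0.$$

If $a=0$, then $a'=0$. Otherwise factor multiplication by $\ell$ as a chain $A\to A'\to\dots\to A$ of isogenies of degree $\ell$. At each step the value of $\nu$ is divided by $1$ or by $\ell$, and it returns to $a$. Hence $a=a'$.

Now put $R(t)=\prod_j(1-\gamma_jt)^{-e_j}$. By (6), the series $\log(\mu\zeta_X/R)$ contains no $t^n$ with $n$ admissible. So it is a series in $t^p$, and it is zero if $\mu$ is of every type. $\square$

For odd $p$ the relation $\theta_2$ shows that $\mathcal C+J_p$ contains the quotient of a product of two curves by a diagonal involution. In particular it contains the Kummer K3 surface of a product of elliptic curves.

For any smooth surface $M$ covered by Statement 4, Göttsche's formula in the exponential form of [GLM] gives, for some power series $\Psi$,
$$\sum_{n\ge0}\mu[\mathrm{Hilb}^nM]\,t^n=\Psi(t^p)\prod_{i\ge1}R(\lambda^{i-1}t^i).$$

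**Remark.** These results do not settle Kapranov's question for generic measures of every type. For such measures we obtain rationality only for the varieties of Statement 4, and we do not know whether it holds for all varieties. The method also says nothing when $\mu(\mathbb L)$ is a root of unity.

## References

[BL] E. Becerra, E. Lupercio, Additive torsion in the Grothendieck ring of varieties, arXiv:2612.41640.

[Be] D. J. Benson, Lambda and psi operations on Green rings, J. Algebra 87 (1984), 360–367.

[Bi] F. Bittner, The universal Euler characteristic for varieties of characteristic zero, Compos. Math. 140 (2004), 1011–1032.

[Bo] S. Bouc, Burnside rings, in: Handbook of Algebra, vol. 2, North-Holland, 2000, 739–804.

[C] S. B. Conlon, Decompositions induced from the Burnside algebra, J. Algebra 10 (1968), 102–122.

[E] T. Ekedahl, The Grothendieck group of algebraic stacks, arXiv:0903.3143.

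[G] L. Göttsche, On the motive of the Hilbert scheme of points on a surface, Math. Res. Lett. 8 (2001), 613–627.

[GLM] S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, An exponential function on the set of varieties, arXiv preprint, June 2002; published as: A power structure over the Grothendieck ring of varieties, Math. Res. Lett. 11 (2004), 49–57.

[K] M. Kapranov, The elliptic curve in the S-duality theory and Eisenstein series for Kac–Moody groups, arXiv:math/0001005.

[LL1] M. Larsen, V. A. Lunts, Motivic measures and stable birational geometry, Mosc. Math. J. 3 (2003), 85–95.

[LL2] M. Larsen, V. A. Lunts, Irrationality of motivic zeta functions, Duke Math. J. 169 (2020), 1–30.

[R] K. Rökaeus, The class of a torus in the Grothendieck ring of varieties, Amer. J. Math. 133 (2011), 939–967.

[S] J.-P. Serre, Sur la topologie des variétés algébriques en caractéristique $p$, Symposium internacional de topología algebraica, México, 1958, 24–53.
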